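\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\zZ}{\mathbb{Z}}
\newcommand{\qQ}{\mathbb{Q}}
\newcommand{\rR}{\mathbb{R}}
\newcommand{\fF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ai}{\mathrm{A}_\infty}
\newcommand{\cAs}{\mathrm{cAs}}
\newcommand{\cAi}{\mathrm{cA}_\infty}
\newcommand{\B}{\mathrm{B}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{examples}[subsection]{Examples}

\title{Rectification of curved algebras over an arbitrary ring}
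\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellier-Mill\`es and Drummond-Cole proved that complete curved associative algebras and complete curved $\Ai$-algebras have Quillen equivalent model categories over a field of characteristic $0$. We prove this over any complete filtered commutative ring, for filtrations indexed by any subgroup of $\rR$.

More generally, a morphism of curved operads which is nonsymmetric, or defined over a $\qQ$-algebra, induces a Quillen equivalence if and only if it is a graded quasi-isomorphism. For arbitrary curved operads we give a criterion for the equivalence of the homotopy theories of algebras. It is always sufficient, and it is necessary whenever the model structures exist. An example shows that it is not necessary in general.

In the associative case, we show that the homotopy theory is unchanged when one allows $\infty$-morphisms, even those with a constant term, and we compute its mapping spaces.
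\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

The predifferential of a curved algebra does not square to zero. If the algebra is complete for a filtration in which the curvature has positive weight, the short quotients of the filtration are nevertheless chain complexes, and they provide a notion of \emph{graded quasi-isomorphism}. Bellier-Mill\`es and Drummond-Cole \cite{BD} built a homotopy theory of algebras over curved operads on this notion. They showed that a graded quasi-isomorphism of $\sS$-split curved operads, compatible with the splittings, induces a Quillen equivalence. They deduced that curved $\Ai$-algebras can be rectified to curved associative algebras.

These results are proved over a field of characteristic $0$, for filtrations indexed by integers, and for strict morphisms. The curved algebras of Floer theory \cite{FOOO} fall outside this setting in three ways. They are defined over Novikov rings, whose coefficients may be integers or integers modulo $2$. They are filtered by real numbers. Finally, they are compared by $\infty$-morphisms, which may have a constant term. The purpose of this article is to remove the three restrictions, and to determine which morphisms of curved operads allow rectification.

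\subsection*{Rectification}

We work over a complete filtered commutative ring $\Lambda$ and make no assumption of flatness, splitting or boundedness. Let $f:\Oo\to\Pp$ be a morphism of curved operads. Theorem~\ref{thm:main} gives the implications
\[
\begin{array}{c}
\Oo(V)\to\Pp(V)\text{ is a graded quasi-isomorphism for all free modules }V\\
\Downarrow\\
\Oo\text{-algebras and }\Pp\text{-algebras have equivalent $\infty$-categories, by means of }f\\
\Downarrow\\
f\text{ is a graded quasi-isomorphism.}
\end{array}
\]
They hold even when the algebras do not form model categories. The first one is reversible whenever they do, and more generally for the operads that we call \emph{tame}. If $f$ is nonsymmetric, or if $\Lambda$ is a $\qQ$-algebra, then the model structures exist and the three conditions are equivalent.

One could hope that one of the two implications is always reversible. We show that both converses fail over $\fF_2$. We do not have an exact criterion for symmetric operads which are not tame.

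\subsection*{Curved associative algebras}

Theorem~\ref{thm:assoc} gives the Quillen equivalence between curved associative algebras and curved $\Ai$-algebras over $\Lambda$. It also shows that the same $\infty$-category is obtained from curved $\Ai$-algebras and their $\infty$-morphisms, with or without a constant term. When the source has a semifree underlying module, the mapping spaces are explicit simplicial sets of $\infty$-morphisms. This gives a Whitehead theorem over Novikov rings with no gapping condition. We treat $\infty$-morphisms only for algebras without units, and we do not discuss $\Ai$-categories.

\subsection*{Approach and antecedents}

The framework of \cite{BD} was extended by Bellier-Mill\`es and Yalin \cite{BY} to non-augmented operads, with bar-cobar resolutions and $\infty$-morphisms of algebras. Calaque, Campos and Nuiten \cite{CCN} developed another approach through mixed-curved algebras. They showed that curved $\infty$-morphisms of mixed-curved $\mathrm{L}_\infty$-algebras are recovered from strict morphisms by localization, which is the model for the second part of Theorem~\ref{thm:assoc}. These works are in characteristic $0$, as are \cite{RiL} and \cite{CF}, where the weak equivalences are defined differently.

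For curved $\Ai$-structures over rings, the closest results are the following. De Deken and Lowen \cite{DDL} rectify each filtered curved $\Ai$-category by a Yoneda construction and give a curved bar-cobar adjunction. Positselski \cite{Pos} studies weakly curved algebras over local rings. A Whitehead theorem for gapped algebras is proved in \cite[Chapter 4]{FOOO}. Joyce \cite{Joyce} constructs $\infty$-categories of $\Ai$-algebras directly as simplicial sets and also discusses the filtered curved case. We do not compare our localizations with his models.

Without curvature, rectification goes back to Hinich \cite{Hinich}, and the nonsymmetric case is treated by Muro \cite{Muro}. Our criterion is the curved analogue of the symmetric flatness criterion of Pavlov and Scholbach \cite{PS} for admissible operads. The comparison of strict and $\infty$-morphisms by the bar-cobar adjunction follows Canonaco, Ornaghi and Stellari \cite{COS} and Pascaleff \cite{Pas}.

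The theorems of \cite{BD} are proved by passing to the associated graded and applying Hinich's results. This reduction is not available to us, since the associated graded is not monoidal over a ring and is not conservative for real filtrations. We work instead with \emph{windows} $F_a/F_b$ of variable length, and we only compute with free algebras, where no flatness is needed. For the converse implications we recover the operad from the natural operations on the homology of windows.

\subsection*{Outline of the remaining contents}

Sections~\ref{sec:filtered} and~\ref{sec:algebras} set up filtered modules and cell algebras. The rectification theorem and the two counterexamples are in Section~\ref{sec:rect}, and the associative case is in Section~\ref{sec:assoc}. Appendix~\ref{app:model}, which depends only on the first two sections, contains the model structures and a criterion for cofibrancy.

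\subsection*{Conventions}

We fix a subgroup $\Gamma\subset\rR$ and a positive element $\eps\in\Gamma$. Degrees are homological, $s$ is the suspension, and we use the Koszul sign rule. We write $\pm$ for signs which play no role. The \emph{localization} of a category with weak equivalences is the $\infty$-category obtained by inverting them. A natural weak equivalence between functors that preserve weak equivalences becomes a natural equivalence after localization.

\section{The filtered framework}\label{sec:filtered}

\subsection{Complete modules}

A filtration on a graded abelian group $V$ is a decreasing family of graded subgroups $(F_aV)_{a\in\Gamma}$ with $F_aV=V$ for $a\le0$. It is \emph{complete} if $V\to\lim_aV/F_aV$ is bijective in each degree. A map \emph{raises the filtration by $\delta$} if it sends $F_a$ into $F_{a+\delta}$ for all $a$, and it is \emph{filtered} if this holds with $\delta=0$.

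We fix a complete filtered commutative ring $\Lambda$, concentrated in even degrees. It can be any commutative ring with the trivial filtration, the $p$-adic integers, or a Novikov ring $\Lambda_0$ with $\Gamma=\rR$. A \emph{module} is a complete filtered graded $\Lambda$-module, so that $F_a\Lambda\cdot F_bV\subset F_{a+b}V$. All maps of modules are $\Lambda$-linear and filtered. Direct sums, tensor products over $\Lambda$, quotients and coinvariants are given the image filtration and are then completed.

A \emph{generator} $x$ has a degree and a \emph{weight} $w(x)\in\Gamma$, with $w(x)\ge0$. It spans the module $\Lambda x$ with $F_a(\Lambda x)=(F_{a-w(x)}\Lambda)x$. A \emph{free} module is a direct sum of such modules.

\begin{defi}
A \emph{gr-dg module} is a module $V$ with a map $d$ of degree $-1$ such that $d^2$ raises the filtration by $\eps$. Its \emph{windows} are the chain complexes
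\[
V^{[a,b)}\coloneqq F_aV/F_bV,\qquad a<b\le a+\eps.
\]
A \emph{graded quasi-isomorphism} is a morphism which induces a quasi-isomorphism on every window.
\end{defi}

A window with $a<0$ is either zero or the window $[0,b)$. Windows are unchanged by completion, and they commute with direct sums. A map which raises the filtration by $\delta$ vanishes on windows of length $b-a\le\delta$.

\begin{lemma}\label{lem:short}
Let $\delta\in\Gamma$ be positive. A morphism which is a quasi-isomorphism on all windows of length at most $\delta$ is a graded quasi-isomorphism.
\end{lemma}

\begin{proof}
Cut a window $[a,b)$ at the finitely many points $a+\delta,a+2\delta,\dots$ that it contains, and use the five lemma.
\end{proof}

Decreasing $\eps$ therefore does not change the graded quasi-isomorphisms. For $\Gamma=\zZ$ they are those of \cite{BD}. We will prove acyclicity by means of the following observation.

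\begin{lemma}\label{lem:cone}
Let $K=K'\oplus K''$ be a decomposition of a chain complex as a graded group. If $K'$ is a subcomplex and the component $K''\to K'$ of the differential is bijective, then $K$ is acyclic.
\end{lemma}

\begin{proof}
The complex $K$ is the cone of an isomorphism.
\end{proof}

\section{Algebras over a curved operad}\label{sec:algebras}

\subsection{Curved operads}

Following \cite{BD}, a \emph{curved operad} is a symmetric operad $\Oo$ in gr-dg modules, with an element $\theta\in F_\eps\Oo(1)$ of degree $-2$ such that $d\theta=0$ and
\[
d^2\mu=\theta\circ_1\mu-\sum_i\mu\circ_i\theta\qquad\text{for all }\mu.
\]
Morphisms preserve $d$ and $\theta$. An \emph{$\Oo$-algebra} is an algebra $A$ over $\Oo$ in gr-dg modules such that $d_A^2$ is the action of $\theta$. We write $\Alg(\Oo)$ for the category of $\Oo$-algebras. Nonsymmetric curved operads and their morphisms are regarded as symmetric ones by adding the symmetric group actions freely.

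A \emph{graded $\Oo$-algebra} is an algebra over $\Oo$ in modules, with no predifferential. The free one on $V$ is $\Oo(V)=\bigoplus_n\Oo(n)\otimes_{\sS_n}V^{\otimes n}$. We write $\Oo(X)$ when $V$ is free on a set $X$ of generators. A derivation is \emph{linear} if it satisfies the Leibniz rule with respect to all operations. It is a derivation \emph{over $d_\Oo$} if the Leibniz rule for $\mu$ has the additional term $d\mu$. On a free algebra, derivations of either kind can be prescribed arbitrarily on the generators.

\begin{lemma}\label{lem:square}
If $d$ is a derivation over $d_\Oo$ of a graded $\Oo$-algebra, then $d^2-\theta$ is a linear derivation. In particular, the equation $d^2=\theta$ can be checked on generators.
\end{lemma}

\begin{proof}
The mixed terms in $d^2(\mu(a_1,\dots,a_n))$ cancel, which leaves
\[
(d^2\mu)(a_1,\dots,a_n)+\sum_i\mu(a_1,\dots,d^2a_i,\dots,a_n).
\]
Now substitute the formula for $d^2\mu$.
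\end{proof}

The category $\Alg(\Oo)$ has limits, which are computed in modules. It also has colimits. The colimit of a diagram $(A_i)$ is the completed quotient of $\Oo(\bigoplus A_i)$ by the ideal which imposes the operations of the $A_i$ and the transition maps. This ideal is stable under the predifferential, and Lemma~\ref{lem:square} applies. We write $\vee$ for the coproduct. The initial algebra is $\Oo(0)$. For a morphism $f:\Oo\to\Pp$, the same construction gives a left adjoint $f_!$ to the restriction functor $f^*:\Alg(\Pp)\to\Alg(\Oo)$.

\subsection{Cell algebras}

Let $0\le a<b\le a+\eps$. Consider $\Oo(x,y)$, where $x$ has degree $n$ and weight $a$, with
\[
dx=y,\qquad dy=\theta x.
\]
This algebra is the \emph{disk} $D(a,n)$ if $w(y)=a$, and the \emph{sphere} $S(a,b,n)$ if $w(y)=b$. A morphism $D(a,n)\to A$ is an element of $F_aA_n$. A morphism $S(a,b,n)\to A$ is an element $z\in F_aA_n$ such that $dz\in F_bA$. As in \cite{BD} and \cite{CESLW}, we consider the set $J$ of all morphisms $\Oo(0)\to D(a,n)$, and the set $I$ of all morphisms
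\[
S(a,b,n)\longrightarrow D(a,n+1)\vee D(b,n),\qquad x\longmapsto d\xi-\zeta.
\]
Here $\xi$ and $\zeta$ are the top generators of the two disks.

A \emph{fibration} is a morphism which is surjective on each $F_a$. It is \emph{trivial} if it is also a graded quasi-isomorphism. The windows of a fibration and of its kernel form short exact sequences, so a fibration is trivial exactly when its kernel has acyclic windows.

\begin{lemma}\label{lem:lifting}
A morphism has the right lifting property with respect to $J$ if and only if it is a fibration, and with respect to $I$ if and only if it is a trivial fibration.
\end{lemma}

\begin{proof}
The first assertion is the universal property of disks. A lifting problem for $I$ and $p:E\to B$ is a triple $(z;\xi,\zeta)\in F_aE\times F_aB\times F_bB$ with $dz\in F_bE$ and $p(z)=d\xi-\zeta$. A solution is a pair of preimages $\tilde\xi\in F_aE$ and $\tilde\zeta\in F_bE$ with $z=d\tilde\xi-\tilde\zeta$. Let $K$ be the kernel of $p$.

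Assume that $p$ is a trivial fibration and choose preimages $\xi_0\in F_aE$ and $\zeta_0\in F_bE$. Then $z-d\xi_0+\zeta_0$ defines a cycle of $K^{[a,b)}$. It is therefore equal to $d\xi_1-\zeta_1$ with $\xi_1\in F_aK$ and $\zeta_1\in F_bK$, and $(\xi_0+\xi_1,\zeta_0+\zeta_1)$ is a solution.

Conversely, assume that every problem has a solution. The triples $(0;\xi,d\xi)$ show that any $\xi\in F_aB$ with $d\xi\in F_bB$ has a preimage with the same two properties. For an arbitrary $\xi\in F_aB$, this applies to $d\xi$ with $b=a+\eps$ and gives a preimage $z$. Solving $(z;\xi,0)$ lifts $\xi$ to $F_aE$, so $p$ is a fibration. The triples $(z;0,0)$ show that the windows of $K$ are acyclic.
\end{proof}

An $\aleph_1$-filtered colimit of complete modules is already complete. Indeed, being a Cauchy sequence and lying in every $F_{m\eps}$ are both expressed by countably many conditions, which hold at some stage of the diagram. Such colimits of algebras are thus computed on each $F_aA_n$, so the domains of $I$ and $J$ are small. The small object argument then gives a functorial trivial fibration $QA\to A$, where $QA$ is obtained from $\Oo(0)$ by a transfinite composition of pushouts of maps in $I$.

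We call any algebra obtained in this way a \emph{cell algebra}. By the universal properties above, it has the form $\Oo(X)$ with $X=\{\xi_\alpha,\zeta_\alpha\}_{\alpha<\lambda}$ for an ordinal $\lambda$, with weights $w(\xi_\alpha)<w(\zeta_\alpha)\le w(\xi_\alpha)+\eps$, and with
\begin{equation}\label{eq:cell}
d\xi_\alpha=\zeta_\alpha+z_\alpha,\qquad d\zeta_\alpha=\theta\xi_\alpha-dz_\alpha,\qquad z_\alpha\in\Oo(X_{<\alpha}).
\end{equation}
Its image under $f_!$ is $\Pp(X)$, with the same formulas. If all the $z_\alpha$ vanish, it is a coproduct of spheres.

An algebra is \emph{cofibrant} if it is a retract of a cell algebra. Equivalently, it has the left lifting property with respect to trivial fibrations. This makes sense whether or not $\Alg(\Oo)$ is a model category.

\begin{defi}
The curved operad $\Oo$ is \emph{admissible} if the fibrations and the graded quasi-isomorphisms define a model structure on $\Alg(\Oo)$. It is \emph{tame} if $A\to A\vee D$ is a graded quasi-isomorphism for every cofibrant algebra $A$ and every disk $D$.
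\end{defi}

Admissible operads are tame, by Lemma~\ref{lem:lifting}. Nonsymmetric curved operads are admissible, and so are all curved operads when $\Lambda$ is a $\qQ$-algebra (Theorem~\ref{thm:model}).

\section{Rectification}\label{sec:rect}

Let $f:\Oo\to\Pp$ be a morphism of curved operads. We compare the following conditions.
\begin{enumerate}
\item[(a)] For every $n\ge0$ and every free module $V$ on finitely many generators of weight $0$, the map
\[
\Oo(n)\otimes_{\sS_n}V^{\otimes n}\longrightarrow\Pp(n)\otimes_{\sS_n}V^{\otimes n}
\]
is a graded quasi-isomorphism, for the predifferentials induced by $\Oo$ and $\Pp$.
\item[(b)] The unit $A\to f^*f_!A$ is a graded quasi-isomorphism for every cofibrant $\Oo$-algebra $A$.
\item[(c)] The functor $f^*$ induces an equivalence between the localizations of $\Alg(\Pp)$ and $\Alg(\Oo)$ at the graded quasi-isomorphisms.
\item[(d)] The morphism $f$ is a graded quasi-isomorphism in each arity.
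\end{enumerate}

\begin{thm}\label{thm:main}
Let $f:\Oo\to\Pp$ be a morphism of curved operads over $\Lambda$.
\begin{enumerate}
\item We always have $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Rightarrow\mathrm{(d)}$.
\item If $\Oo$ and $\Pp$ are tame, then $\mathrm{(a)}$, $\mathrm{(b)}$ and $\mathrm{(c)}$ are equivalent. If they are admissible, these conditions hold if and only if $(f_!,f^*)$ is a Quillen equivalence.
\item If $f$ is a morphism of nonsymmetric curved operads, or if $\Lambda$ is a $\qQ$-algebra, then $(f_!,f^*)$ is a Quillen equivalence if and only if $f$ is a graded quasi-isomorphism.
\item Over $\fF_2$, neither $\mathrm{(c)}\Rightarrow\mathrm{(a)}$ nor $\mathrm{(d)}\Rightarrow\mathrm{(c)}$ holds in general.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section.

\subsection{Coproducts of spheres}

A \emph{monomial} $u$ is a finite multiset of generators, and $w(u)$ is the sum of their weights. We write $\Oo[u]$ for the summand of multidegree $u$ in the free graded algebra on these generators, \emph{all placed in weight $0$}, with the predifferential induced by $d_\Oo$. Condition (a) says that $\Oo[u]\to\Pp[u]$ is a graded quasi-isomorphism for every $u$. Condition (d) says the same for the monomials without repetition, which we call \emph{multilinear}.

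Let $A$ be a coproduct of spheres $S(a_i,b_i,n_i)$, for $1\le i\le r$, with generators $x_i,y_i$. It is the direct sum of gr-dg modules $A_\nu$, for $\nu\in\mathbb{N}^r$, where $\nu_i$ counts the letters equal to $x_i$ or $y_i$.

\begin{lemma}\label{lem:spheres}
Let $[a,b)$ be a window with $b-a\le b_i-a_i$ for all $i$. Then $A_\nu^{[a,b)}$ has a finite filtration by subcomplexes, natural in $\Oo$, whose $j$-th subquotient is
\[
\bigoplus_u\Oo[u]^{[a-w(u),\,b-w(u))}.
\]
The sum runs over the monomials of type $\nu$ with exactly $j$ letters among the $y_i$.
\end{lemma}

\begin{proof}
The predifferential is the sum of $d_\Oo$ and of the two linear derivations $x_i\mapsto y_i$ and $y_i\mapsto\theta x_i$. The first of these derivations raises the filtration by $\min(b_i-a_i)$, so it vanishes on the window. The second one lowers $j$ by one. We filter by $j$.
\end{proof}

The next lemma removes the term $y_i\mapsto\theta x_i$ in the opposite direction. For a sequence of integers $\underline n=(n_1,\dots,n_r)$, with $r\ge0$, set
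\[
T_\Oo=T_\Oo(\underline n)\coloneqq S(0,\eps,n_1)\vee\dots\vee S(0,\eps,n_r).
\]
Its \emph{multilinear part} is the summand $\nu=(1,\dots,1)$.

\begin{lemma}\label{lem:nakayama}
If $T_\Oo\to T_\Pp$ is a graded quasi-isomorphism for all $\underline n$, then $\mathrm{(a)}$ holds. If this is true of the multilinear parts, then $\mathrm{(d)}$ holds.
\end{lemma}

\begin{proof}
We prove by induction on $m$ that, for all monomials $u$, the map $\Oo[u]\to\Pp[u]$ is a quasi-isomorphism on the windows $[a,b)$ with $b\le m\eps$. For $m=0$ these windows are zero.

For $m>0$, choose $\underline n$ and $\nu$ such that $u=x_1^{\nu_1}\cdots x_r^{\nu_r}$, and apply Lemma~\ref{lem:spheres}. The term $j=0$ is the subcomplex $\Oo[u]^{[a,b)}$ of $(T_\Oo)_\nu^{[a,b)}$. The terms $j\ge1$ are sums of windows $\Oo[u']^{[a-j\eps,b-j\eps)}$, on which $f$ is a quasi-isomorphism by induction. As $f$ is a quasi-isomorphism on the total complex, it is one on the term $j=0$.

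If $u$ is multilinear, so are the monomials $u'$. The same induction therefore proves the second assertion.
\end{proof}

\begin{prop}\label{prop:sufficient}
We have $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}$.
\end{prop}

\begin{proof}
Since $T_\Oo$ is cofibrant and $f_!T_\Oo=T_\Pp$, Lemma~\ref{lem:nakayama} gives $\mathrm{(b)}\Rightarrow\mathrm{(a)}$.

Assume (a). For a finite coproduct of spheres, Lemma~\ref{lem:spheres} shows that the unit is a quasi-isomorphism on all sufficiently short windows of each summand $A_\nu$. By Lemma~\ref{lem:short}, it is a graded quasi-isomorphism on each $A_\nu$.

Now let $A=\Oo(X)$ be a cell algebra, as in \eqref{eq:cell}. As a module, it is the direct sum of summands $A_\nu$ indexed by the finitely supported functions $\nu:\lambda\to\mathbb{N}$, where $\nu(\alpha)$ counts the letters $\xi_\alpha$ and $\zeta_\alpha$. Declare $\nu'<\nu$ when $\nu'(\alpha)<\nu(\alpha)$ for the largest $\alpha$ at which they differ. This is a well-order.

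Write $d=d^0+d'$, where $d^0$ is given by \eqref{eq:cell} with all the $z_\alpha$ replaced by $0$. The map $d^0$ preserves each $A_\nu$. The linear derivation $d'$ replaces a letter of index $\alpha$ by an element of $\Oo(X_{<\alpha})$. Hence, on a window, it sends the summand $\nu$ into the sum of the summands $\nu'<\nu$. Every window of $A$ thus has an exhaustive well-ordered filtration by subcomplexes, continuous at limit ordinals, whose subquotients are the windows of the $(A_\nu,d^0)$. The same holds for $f_!A=\Pp(X)$, and the unit respects the filtrations.

Each $(A_\nu,d^0)$ is a summand of a \emph{finite} coproduct of spheres, so the unit is a quasi-isomorphism on the subquotients. By transfinite induction it is a quasi-isomorphism on the window. Passing to retracts, we obtain (b).

Finally assume (b), and set $L=f_!Q$. We have natural graded quasi-isomorphisms
\[
A\longleftarrow QA\longrightarrow f^*LA.
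\]
It follows that $L$ preserves graded quasi-isomorphisms. For a $\Pp$-algebra $B$, let $Lf^*B\to B$ be adjoint to $Qf^*B\to f^*B$. Its composite with the unit of $Qf^*B$ is a graded quasi-isomorphism, so it is one as well. Hence $L$ and $f^*$ become inverse equivalences after localization.
\end{proof}

\subsection{Homology operations}

Fix $\underline n$. A morphism $T_\Oo\to A$ is a tuple of elements $x_i\in A_{n_i}$ with $dx_i\in F_\eps A$. Taking homology classes gives a natural surjection
\[
\Hom(T_\Oo,A)\longrightarrow h(A)\coloneqq\prod_{i=1}^rH_{n_i}(A/F_\eps A).
\]
Let $H(A)$ denote the homology of a fixed window of $A$, in a fixed degree. By the Yoneda lemma, the classes in $H(T_\Oo)$ are the natural transformations $\Hom(T_\Oo,-)\to H$. We call a class \emph{stable} if its transformation factors through $h$. Stable classes are thus the natural transformations $h\to H$ of functors from $\Alg(\Oo)$ to sets.

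\begin{lemma}\label{lem:stable}
Every class in the multilinear part of $H(T_\Oo)$ is stable. If $\Oo$ is tame, every class in $H(T_\Oo)$ is stable.
\end{lemma}

\begin{proof}
It suffices to change one representative $x_i$ at a time, and such a change has the form $x_i\mapsto x_i+d\xi-\zeta$ with $\zeta\in F_\eps A$. The universal example is
\[
T'=T_\Oo\vee D(0,n_i+1)\vee D(\eps,n_i).
\]
It comes with two morphisms $j_0,j_1:T_\Oo\to T'$, where $j_0$ is the inclusion and $j_1$ makes the change above. We must show that $j_0$ and $j_1$ agree on the given class. They have a common retraction $\rho$, which kills $\xi$ and $\zeta$. If $\Oo$ is tame, then $j_0$, and hence $\rho$, is a graded quasi-isomorphism, which proves the second assertion.

In general, give the four new generators $\xi,d\xi,\zeta,d\zeta$ the same multidegree as $x_i$. The morphisms $j_0$, $j_1$ and $\rho$ preserve multidegrees. On multilinear parts, the kernel of $\rho$ is the direct summand
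\[
\Oo(r)\otimes E_1\otimes\dots\otimes E_r,
\]
where $E_i$ is free on the four new generators and $E_k=\Lambda x_k\oplus\Lambda y_k$ for $k\ne i$. In a window of this summand, let $K'$ be the part containing $d\xi$ or $d\zeta$, and let $K''$ be the part containing $\xi$ or $\zeta$. The terms $d\xi\mapsto\theta\xi$ and $d\zeta\mapsto\theta\zeta$ raise the filtration by $\eps$, so Lemma~\ref{lem:cone} applies. Thus $\rho$ is a graded quasi-isomorphism on multilinear parts, which proves the first assertion.
\end{proof}

\begin{prop}\label{prop:necessary}
Assume that $f^*$ induces an equivalence of the ordinary homotopy categories. Then $H(T_\Oo)\to H(T_\Pp)$ restricts to a bijection on stable classes. Moreover $\mathrm{(d)}$ holds, and $\mathrm{(a)}$ holds if $\Oo$ and $\Pp$ are tame.
\end{prop}

\begin{proof}
The functors $h$ and $H$ invert graded quasi-isomorphisms. Natural transformations between them are therefore the same on $\Alg(\Oo)$ and on its homotopy category. Both functors commute with $f^*$, so restriction along $f^*$ is a bijection between the sets of such transformations. Under the Yoneda lemma, this restriction is induced by $T_\Oo\to T_\Pp$. This proves the first assertion.

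If both operads are tame, all classes are stable, and Lemma~\ref{lem:nakayama} gives (a). In general, $H(T_\Oo)\to H(T_\Pp)$ preserves multidegrees. It is injective on multilinear classes, since these are stable. A multilinear class of $H(T_\Pp)$ is stable, so it is the image of some class, and then also of the multilinear component of that class. The map is therefore bijective on multilinear parts, and Lemma~\ref{lem:nakayama} gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1)--(3)]
Part (1) and the first sentence of part (2) are Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}. In the admissible case, all objects are fibrant, and $f^*$ preserves and reflects fibrations and weak equivalences. Such a right Quillen functor is a Quillen equivalence exactly when the unit is a weak equivalence on cofibrant objects \cite[Corollary 1.3.16]{Hovey}. This is (b).

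In part (3) the operads are admissible by Theorem~\ref{thm:model}, and it remains to prove $\mathrm{(d)}\Rightarrow\mathrm{(a)}$. Let $u$ be a monomial with $n$ letters. In the nonsymmetric case, $\Oo[u]$ is naturally a finite sum of suspensions of the arity $n$ component of the nonsymmetric operad. Over a $\qQ$-algebra, $\Oo[u]$ is naturally a retract of a suspension of $\Oo(n)$, by averaging over the stabilizer of $u$. In both cases (a) follows from (d).
\end{proof}

\begin{remark}
Tameness can be tested in modules. Adjoin to $\Oo$ the two generators $x,y$ of a disk $D$ as operations of arity $0$. This gives a curved operad whose algebras are the $\Oo$-algebras under $D$, and the corresponding functor $f_!$ is $-\vee D$. By $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}$, the operad $\Oo$ is tame if and only if
\[
\Oo(V)\longrightarrow\Oo(V\oplus\Lambda x\oplus\Lambda y),\qquad dx=y,
\]
is a graded quasi-isomorphism for all disks and all $V$ as in (a). The term $dy=\theta x$ can be omitted here, since it vanishes on windows.
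\end{remark}

\subsection{Two counterexamples}

We now prove part (4). Take $\Gamma=\zZ$, $\eps=1$ and $\Lambda=\fF_2$. The ring and the operads have the trivial filtration, and $\theta=0$.

\begin{prop}
There is a morphism which satisfies $\mathrm{(c)}$ but not $\mathrm{(a)}$.
\end{prop}

\begin{proof}
Let $R$ be the dg algebra with basis $1,e$, where $|e|=1$, $de=1$ and $e^2=0$. Let $\Pp$ be the free operad on $R\otimes R$ in arity $2$, where $\sS_2$ exchanges the factors. Let $f$ be its unit, defined on the trivial operad. Condition (a) fails for $n=2$ and $V=\fF_2$, because $e\otimes e$ is a nonzero cycle of top degree in $(R\otimes R)_{\sS_2}$.

A $\Pp$-algebra is a complete filtered complex $A$ with a symmetric chain map $\gamma:(R\otimes A)^{\otimes2}\to A$, and $f^*$ forgets $\gamma$. Let $t$ be the functor which equips a complex with $\gamma=0$. Then $f^*t=\id$.

Let $C$ be the complex with basis $e_0,e_1,e$, where $de=e_0-e_1$. Let $\pi:C\to R$ be the chain map $e_0\mapsto1$, $e_1\mapsto0$, $e\mapsto e$. Write $i_k:A\to C\otimes A$ for the map $a\mapsto e_k\otimes a$, and define a chain map
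\[
\sigma:R\otimes C\otimes A\longrightarrow R\otimes A,\qquad v\otimes c\otimes a\longmapsto v\,\pi(c)\otimes a.
\]
Then $i_0\gamma(\sigma\otimes\sigma)$ is a $\Pp$-algebra structure on $C\otimes A$, natural in $A$. Since $\pi(e_0)=1$ and $\pi(e_1)=0$, the two maps
\[
A\xrightarrow{\ i_0\ }C\otimes A\xleftarrow{\ i_1\ }tf^*A
\]
are morphisms of $\Pp$-algebras. Both are graded quasi-isomorphisms, so $t$ is inverse to $f^*$ after localization.
\end{proof}

The failure of $\mathrm{(d)}\Rightarrow\mathrm{(c)}$ is the classical one. Let $f:\Oo\to\mathrm{Com}$ be an $E_\infty$-operad over $\fF_2$, with its quasi-isomorphism to the commutative operad. Take $\underline n=(0)$ and $H(A)=H_1(A/F_1A)$. The arity $2$ part of $H(T_\Oo)$ is $H_1(\sS_2;\fF_2)\ne0$. Its generator is stable, since it represents the Steenrod operation $x\mapsto x\cup_1x$ on $H_0(A/F_1A)$ \cite{May}. On the other hand $H(T_{\mathrm{Com}})=0$. By Proposition~\ref{prop:necessary}, condition (c) fails. This completes the proof of Theorem~\ref{thm:main}.

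\section{The associative case}\label{sec:assoc}

\subsection{The curved operads $\cAi$ and $\cAs$}

For a module $A$, let $\B A=\bigoplus_{n\ge0}(sA)^{\otimes n}$. We write $\Delta^{(n)}:\B A\to(\B A)^{\otimes n}$ for the iterated deconcatenation, with $\Delta^{(0)}$ the counit. A \emph{curved $\Ai$-structure} on $A$ is a coderivation $b$ of $\B A$ of degree $-1$ such that $b^2=0$ and $b(1)\in F_\eps$. Its components $b_n:(sA)^{\otimes n}\to sA$ are the suspensions of operations $m_n$, with $m_1=d$.

These are the algebras over the nonsymmetric curved operad $\cAi$ of \cite[Section 6]{BD}. It is free on the $m_n$ with $n\ne1$, where $m_0$ has weight $\eps$ and the other generators have weight $0$. The component of arity $n\ne1$ of the equation $b^2=0$ defines $dm_n$. The component of arity $1$ reads $d^2=\theta$, where
\[
\theta=\pm\big(m_2(m_0,-)-m_2(-,m_0)\big).
\]
The axioms of a curved operad are identities with integer coefficients in a free operad. They hold over $\qQ$ by \cite{BD}, hence over $\zZ$, and hence over $\Lambda$.

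The operad $\cAs$ is obtained by freely adjoining $m_0$ to $\As$. It has the same curvature and a zero predifferential. The projection $f:\cAi\to\cAs$ kills the $m_n$ with $n\ge3$.

\begin{prop}\label{prop:resolution}
The morphism $f:\cAi\to\cAs$ is a graded quasi-isomorphism.
\end{prop}

\begin{proof}
The terms of $dm_n$ which contain $m_0$ raise the filtration by $\eps$. On windows, only the differential of the usual operad $\Ai$ remains. A tree with $n$ inputs and $k$ vertices $m_0$ is a tree of $\Ai(n+k)$ with $k$ marked leaves. Writing $\Ai$ for the integral operad, we get
\[
\cAi(n)^{[a,b)}\cong\bigoplus_{k\ge0}\ \bigoplus_{\substack{S\subset\{1,\dots,n+k\}\\|S|=k}}s^{-2k}\Ai(n+k)\otimes_\zZ\Lambda^{[a-k\eps,\,b-k\eps)}.
\]
The same formula holds for $\cAs$ and $\As$. For $N\ge2$, the complex $\Ai(N)$ is the cellular chain complex of an associahedron \cite{Stasheff}. Hence $\Ai(N)\to\As(N)$ is a chain homotopy equivalence for every $N$, and it remains one after tensoring with any abelian group.
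\end{proof}

\begin{remark}
The same proof applies to strictly unital algebras. Adjoining a strict unit adds a copy of $\zZ$ in arity $0$ to both $\Ai$ and $\As$. The terms of $dm_n$ which contain $m_0$ are compatible with the unit relations, since they involve only operations $m_{n+1}$ with $n\ge2$, and we have $\theta(1)=0$. By Theorem~\ref{thm:main}, strictly unital curved $\Ai$-algebras and unital curved associative algebras are Quillen equivalent over $\Lambda$.
\end{remark}

\subsection{$\infty$-morphisms}

Let $A$ and $A'$ be curved $\Ai$-algebras. Let $\varphi:\B A\to sA'$ be a map of degree $0$ with $\varphi(1)\in F_\eps$. We denote its components by $\varphi_n$. It extends to a coalgebra morphism
\[
\Phi=\sum_{n\ge0}\varphi^{\otimes n}\Delta^{(n)}:\B A\longrightarrow\B A'.
\]
The series converges because, on a word of $N$ letters, the $n$-th term has at least $n-N$ factors $\varphi(1)$. We call $\varphi$ an \emph{$\infty$-morphism} if $b\Phi=\Phi b$. The difference $b\Phi-\Phi b$ is a coderivation along $\Phi$, so it is determined by its projection to $sA'$. The condition is therefore equivalent to
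\begin{equation}\label{eq:morphism}
\sum_{n\ge0}b_n\,\varphi^{\otimes n}\Delta^{(n)}=\varphi\,b.
\end{equation}

We denote by $\Alg_\infty$ the resulting category and by $\Hom_\infty$ its sets of morphisms. The subcategory defined by $\varphi_0=0$ is denoted by $\Alg^0_\infty$. Since $\varphi_0$ and $b_0$ lie in $F_\eps$, the component $\varphi_1$ induces chain maps on windows, compatibly with composition. We call $\varphi$ a graded quasi-isomorphism when these maps are quasi-isomorphisms.

Let $\widetilde\B A$ be the module $\B A$ with the element $1$ moved to weight $\eps$. This is the device used for the infinitesimal coideal in \cite{BD}.

\begin{prop}\label{prop:adjoint}
Let $\Oo$ be $\cAs$ or $\cAi$. The inclusion $\Alg(\Oo)\to\Alg_\infty$ has a left adjoint $U_\Oo$. The graded algebra underlying $U_\Oo A$ is $\Oo(s^{-1}\widetilde\B A)$.
\end{prop}

\begin{proof}
Let $U=\Oo(s^{-1}\widetilde\B A)$ and let $\varphi:\widetilde\B A\to sU$ be the tautological map. The operations $b_n$ with $n\ne1$ are already defined on $U$. Solving \eqref{eq:morphism} for $b_1\varphi$ defines $d$ on the generators. This map is filtered, since all the terms of its value on $1$ lie in $F_\eps$. Extend it to a derivation over $d_\Oo$.

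We obtain a coderivation $b$ of $\B U$ such that $b\Phi=\Phi b$. The components of $b^2$ of arity different from $1$ vanish, because $d$ is a derivation over $d_\Oo$. The component of arity $1$ is $\pm s(d^2-\theta)s^{-1}$. Projecting the equation $b^2\Phi=\Phi b^2=0$ to $sU$ shows that $d^2-\theta$ vanishes on the generators. By Lemma~\ref{lem:square}, $U$ is an $\Oo$-algebra.

A morphism of graded algebras from $U$ to an $\Oo$-algebra $A'$ is the same as a map $\widetilde\B A\to sA'$. It commutes with the predifferentials exactly when this map satisfies \eqref{eq:morphism}.
\end{proof}

We abbreviate $U=U_{\cAs}$ and $U_\infty=U_{\cAi}$. The algebra $UA$ is the tensor algebra without unit on the following generators: the element $c=m_0$ and the element $x=s^{-1}\varphi(1)$, both of weight $\eps$, and the elements $[w]=s^{-1}\varphi(w)$, for nonempty words $w$ in $sA$. Equation \eqref{eq:morphism} gives $dc=0$ and
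\begin{equation}\label{eq:U}
\begin{aligned}
dx&=\pm c\pm[b(1)]\pm x^2,\\
d[w]&=\pm[bw]\pm x[w]\pm[w]x+\sum_{w=w'w''}\pm[w'][w''],
\end{aligned}
\end{equation}
where $w'$ and $w''$ are nonempty.

Let $U^0A$ be the quotient of $UA$ by the closed ideal generated by $x$ and $dx$. It is the tensor algebra on the $[w]$ alone, with $c=\pm[b(1)]$. The functor $U^0$ is left adjoint to the inclusion $\Alg(\cAs)\to\Alg^0_\infty$.

\begin{prop}\label{prop:unit}
For every curved $\Ai$-algebra $A$, the units $A\to UA$ and $A\to U^0A$ are graded quasi-isomorphisms.
\end{prop}

\begin{proof}
Give length $1$ to each letter from $A$, and length $2$ to $x$ and $c$. Every window of $UA$ is the direct sum of its parts of fixed length. The linear component of the unit identifies the window of $A$ with the part of length $1$.

In \eqref{eq:U}, the terms $x^2$, $x[w]$, $[w]x$ and the insertions of $b_0$ in $bw$ raise the filtration by $\eps$, so they vanish on windows. The term $[b(1)]$ and the terms given by $b_n$ with $n\ge2$ lower the length. Hence the length defines an exhaustive increasing filtration of each window. The differential on its subquotients is given by
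\[
x\longmapsto\pm c,\qquad[w]\longmapsto\pm[b_1w]+\sum\pm[w'][w''].
\]
It suffices to show that the subquotient of each length $N\ge2$ is acyclic.

Decompose it as $K''\oplus K'$ according to the way in which a product begins:
\[
\begin{array}{c|ccc}
K''&x\cdots&[a]\,x\cdots&[a\,w]\cdots\\ \hline
K'&c\cdots&[a]\,c\cdots&[a]\,[w]\cdots
\end{array}
\]
Here $a$ is a single letter, $w$ is a nonempty word, and the dots stand for a possibly empty product. Every product of length at least $2$ is of exactly one of these six types. The summand $K'$ is a subcomplex. The component $K''\to K'$ of the differential sends each entry to the one below it, up to sign, and it is bijective. Lemma~\ref{lem:cone} concludes the proof for $UA$. The proof for $U^0A$ uses only the last column.
\end{proof}

\subsection{Homotopy categories}

We write $C^*(\Delta^n)$ for the normalized integral cochains on the $n$-simplex, with the cup product. If $A'$ is a curved $\Ai$-algebra, so is $A'\otimes C^*(\Delta^n)$ (see the proof of Theorem~\ref{thm:model}). Two $\infty$-morphisms $A\to A'$ are \emph{homotopic} if they are the two ends of an $\infty$-morphism $A\to A'\otimes C^*(\Delta^1)$.

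\begin{defi}
A gr-dg module $A$ is \emph{semifree} if it is free on a well-ordered set $Y$ and there is a positive $\delta\in\Gamma$ such that, for all $y\in Y$,
\[
dy\in\bigoplus_{y'<y}\Lambda y'+F_{w(y)+\delta}A.
\]
\end{defi}

\begin{examples}
If $\Gamma=\zZ$ and $\Lambda$ is a field, every gr-dg module is semifree. Indeed, choose a basis of the associated graded which begins with a basis of its cycles, and lift it.

Let $\Lambda$ be a Novikov ring over a principal ideal domain, and let $C$ be a complex of free modules over that domain. Then the completion of $C\otimes\Lambda$ is semifree whenever $d-d_C$ raises the filtration by some $\delta>0$. Again one lists a basis of the cycles of $C$ first. No discreteness is required of the exponents in the operations.
\end{examples}

\begin{thm}\label{thm:assoc}
The following hold for all $\Lambda$, $\Gamma$ and $\eps$.
\begin{enumerate}
\item The morphism $\cAi\to\cAs$ induces a Quillen equivalence between curved $\Ai$-algebras and curved associative algebras.
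\item Each of the inclusions
\[
\Alg(\cAs)\subset\Alg(\cAi)\subset\Alg^0_\infty\subset\Alg_\infty
\]
becomes an equivalence after localization at the graded quasi-isomorphisms.
\item Let $A$ and $A'$ be curved $\Ai$-algebras, with $A$ semifree as a gr-dg module. The mapping space from $A$ to $A'$ in this localization is the Kan complex
\[
n\longmapsto\Hom_\infty\big(A,\,A'\otimes C^*(\Delta^n)\big).
\]
In particular, the morphisms from $A$ to $A'$ in the homotopy category are the homotopy classes of $\infty$-morphisms. If $A'$ is also semifree, every graded quasi-isomorphism $A\to A'$ in $\Alg_\infty$ has an inverse up to homotopy.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:resolution} and Theorem~\ref{thm:main}.

The units of the adjunctions defined by $U$ and $U^0$ are graded quasi-isomorphisms, by Proposition~\ref{prop:unit}. So are the counits, by the triangle identities. By naturality of the units, $U$ and $U^0$ preserve graded quasi-isomorphisms. The inclusions of $\Alg(\cAs)$ into $\Alg_\infty$ and $\Alg^0_\infty$ therefore become equivalences. Together with part (1), this proves part (2).

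Let $A$ be semifree on $Y$. We may assume that $\delta\le\eps$. The algebra $U_\infty A$ is free on $x$ and on the nonempty words in $Y$. Order first the words of one letter, then $x$, and then the longer words, by length and then lexicographically. We check that $U_\infty A$ is triangular in the sense of Proposition~\ref{prop:triangular}.
\begin{itemize}
\item Modulo $F_{2\eps}$, the element $dx$ is $\pm m_0\pm[b(1)]$, which involves only words of one letter.
\item In $d[w]$, the terms which involve $x$ or $b_0$ raise the weight by $\eps$. The terms given by $b_1$ are combinations of lexicographically smaller words, up to terms which raise the weight by $\delta$. All other terms involve only shorter words.
\end{itemize}
Hence $U_\infty A$ is cofibrant.

We have $f_!U_\infty A=UA$ by uniqueness of adjoints. By condition (b), the map $U_\infty A\to UA$ is a graded quasi-isomorphism. Proposition~\ref{prop:unit} then shows that the unit $A\to U_\infty A$ is one, and so is its strict retraction, the counit $U_\infty A\to A$. Thus $U_\infty A$ is a cofibrant replacement of $A$ in $\Alg(\cAi)$.

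The simplicial algebra $A'\otimes C^*(\Delta^\bullet)$ has graded quasi-isomorphisms as structure maps. Its matching maps $A'\otimes C^*(\Delta^n)\to A'\otimes C^*(\partial\Delta^n)$ are fibrations. It is therefore a simplicial resolution of $A'$. In a model category, the morphisms from a cofibrant object to a simplicial resolution form a Kan complex which computes the mapping space of the localization \cite{DK}. By Proposition~\ref{prop:adjoint}, this Kan complex is the one in the statement.

A vertex $\varphi$ corresponds to its adjoint $U_\infty A\to A'$, precomposed with the inverse of the counit. That inverse is the unit, so $\varphi$ corresponds to its own class in the homotopy category of $\Alg_\infty$. Finally, suppose that $A'$ is semifree and that $\varphi$ is a graded quasi-isomorphism. The inverse of its class is represented by an $\infty$-morphism $\psi$. The composites $\psi\varphi$ and $\varphi\psi$ have the classes of the identities, so they are homotopic to the identities.
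\end{proof}

\begin{remark}
The zero algebra is semifree, and an $\infty$-morphism $0\to A'$ is a solution $\beta\in F_\eps sA'$ of the Maurer--Cartan equation $\sum_nb_n(\beta,\dots,\beta)=0$. Bounding cochains up to homotopy are therefore the morphisms from $0$ in the homotopy category of \emph{strict} curved algebras. The analogue for Lie algebras in characteristic $0$ is in \cite{CCN}.
\end{remark}

\begin{remark}
When $\Gamma=\rR$, one may ask only that $m_0$ and $\varphi_0$ lie in $F_\eps$ for some $\eps>0$, depending on the algebra or on the morphism. The resulting categories are the increasing unions of those above as $\eps$ tends to $0$. The weak equivalences are compatible by Lemma~\ref{lem:short}, and localization commutes with filtered colimits. Part (2) of the theorem therefore holds for these categories as well.
\end{remark}

\appendix

\section{Model category structures}\label{app:model}

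\subsection{Existence}

We use the path object argument of Quillen, in the form of \cite[Lemma 2.3]{SS}.

\begin{thm}\label{thm:model}
Assume that $\Oo$ is nonsymmetric or that $\Lambda$ is a $\qQ$-algebra. Then $\Alg(\Oo)$ is a cofibrantly generated model category, with generating sets $I$ and $J$. Its weak equivalences are the graded quasi-isomorphisms, and its fibrations are the morphisms which are surjective on each $F_a$.
\end{thm}

\begin{proof}
The category is complete and cocomplete, and the domains of $I$ and $J$ are small. Graded quasi-isomorphisms are closed under retracts and satisfy the two-out-of-three property. By Lemma~\ref{lem:lifting}, the $I$-injective maps are the $J$-injective graded quasi-isomorphisms. By the recognition theorem \cite[Theorem 2.1.19]{Hovey}, it remains to show that a morphism $j:A\to A'$ with the left lifting property against fibrations is a graded quasi-isomorphism.

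Let $L$ be a unital dg ring, assumed to be commutative if $\Oo$ is symmetric. The completion of $A'\otimes_\zZ L$ for the filtration $F_aA'\otimes L$ is an $\Oo$-algebra, with operations
\[
\mu(a_1\otimes l_1,\dots,a_n\otimes l_n)=\pm\,\mu(a_1,\dots,a_n)\otimes l_1\cdots l_n.
\]
The square of its predifferential is $\theta\otimes\id$, as required. Take $L=C^*(\Delta^1)$ in the nonsymmetric case and $L=\qQ[t,dt]$ in the rational case. The two evaluations at the endpoints define a fibration $A'\otimes L\to A'\times A'$, and they are chain homotopic on every window.

Since $A\to0$ is a fibration, $j$ has a retraction $r$. The lifting property then applies to the square formed by $j\otimes1:A\to A'\otimes L$ and $(\id,jr):A'\to A'\times A'$. It gives a morphism $A'\to A'\otimes L$ whose ends are $\id$ and $jr$. Thus $j$ and $r$ induce inverse maps on the homology of every window.
\end{proof}

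\subsection{Cofibrant objects}

The generators of a cell algebra come in pairs, while those of $U_\infty A$ do not. The following criterion needs no pairing, and it holds for every curved operad.

\begin{prop}\label{prop:triangular}
Let $A$ be an $\Oo$-algebra whose underlying graded algebra is $\Oo(X)$, with $X$ well-ordered. Assume that $A$ is \emph{triangular}: there is $\delta\in\Gamma$, with $0<\delta\le\eps$, such that
\[
dx\in\Oo(X_{<x})+F_{w(x)+\delta}A\qquad\text{for all }x\in X.
\]
Then $A$ is cofibrant.
\end{prop}

\begin{proof}
Let $p:E\to B$ be a trivial fibration with kernel $K$, and fix a morphism $A\to B$. By a \emph{lift} we mean a morphism of graded $\Oo$-algebras $g:A\to E$ over $B$. Lifts exist because $p$ is a fibration.

The \emph{defect} $e=dg-gd$ of a lift takes values in $K$. It is a linear derivation along $g$, and it satisfies
\[
de+ed=\theta g-g\theta=0.
\]
Call $g$ \emph{$m$-good} if $e(x)\in F_{w(x)+m\delta}K$ for all $x\in X$. In that case $e$ raises the filtration by $m\delta$. Every lift is $0$-good.

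Let $g$ be $m$-good. For a family of elements $k(x)\in F_{w(x)+m\delta}K$, let $g^k$ be the lift $x\mapsto g(x)+k(x)$, and let $e^k$ be its defect. The difference $g^k-g$ raises the filtration by $m\delta$, so $g^k$ is again $m$-good. Write $dx=u+v$, with $u\in F_{w(x)}\Oo(X_{<x})$ and $v\in F_{w(x)+\delta}A$. Then
\begin{equation}\label{eq:defect}
e^k(x)\equiv dg(x)+dk(x)-g^k(u)-g(v)\pmod{F_{w(x)+(m+1)\delta}}.
\end{equation}
The right-hand side depends only on the $k(y)$ with $y\le x$.

We choose $k$ by transfinite recursion so that $g^k$ is $(m+1)$-good. Suppose that the $k(y)$ have been chosen for $y<x$, with $e^k(y)\in F_{w(y)+(m+1)\delta}$, and extend $k$ by zero for the moment. Then $e^k$ raises the filtration by $(m+1)\delta$ on $\Oo(X_{<x})$, and by $m\delta$ on all of $A$. Hence
\[
de^k(x)=-e^k(u)-e^k(v)\in F_{w(x)+(m+1)\delta}K.
\]
So $e^k(x)$ is a cycle in the window $[w(x)+m\delta,\,w(x)+(m+1)\delta)$ of $K$. This window is acyclic, so we can choose $k(x)$ such that the right-hand side of \eqref{eq:defect} vanishes in it. This completes the recursion.

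We obtain a sequence of $m$-good lifts, whose consecutive differences raise the filtration by $m\delta$. Since $E$ is complete, it converges to a lift with zero defect.
\end{proof}

\end{document}
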